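\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\centerline{\Large\bf Cops and a fast robber: grids and hyperbolicity}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip\bigskip\noindent {\footnotesize {\bf Abstract.}
We prove that $O(n^{0.94})$ cops of speed $1$ catch a robber of speed $2$ on the $n\times n$ grid, and that $\Omega(n^{1/25})$ cops are needed. The best published bounds were $O(n)$ and $\Omega(\sqrt{\log n})$. More generally, if the cops have speed $s'$ and the robber has speed $s>s'$, then polynomially fewer than $n$ cops suffice whenever $s<3s'$. For all $s>s'$ we determine the exponent up to an absolute constant factor: the cop number of the grid is $n^{\Theta(1/\log\frac{2s}{s-s'})}$. As a consequence, the theorem of Chalopin, Chepoi, Papasoglu, and Pecatte that one slower cop can win only on a hyperbolic graph extends to any number $k$ of cops for median, modular, and Helly graphs. The hyperbolicity is bounded by a polynomial in $k$, and the degree of our bound is optimal up to a constant factor.}

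\section{Introduction}

The game of cops and robber goes back to Nowakowski and Winkler \cite{NW}, Quilliot \cite{Qu}, and Aigner and Fromme \cite{AF}. We consider the version with speeds \cite{FGKNS,CCNV}. It is played on a connected graph $G$ and depends on two positive integers $s$ and $s'$. First $k$ cops choose their vertices, and then the robber chooses his. In each round, every cop walks along a path of length at most $s'$, after which the robber walks along a path of length at most $s$ that contains no cop. The cops win if one of them ends his move on the vertex of the robber. Let $c_{s,s'}(G)$ be the least $k$ for which the cops can force a win. Throughout the paper $s>s'$.

For a single cop the game is governed by negative curvature. Chalopin, Chepoi, Papasoglu, and Pecatte \cite{CCPP} proved that a finite graph with $c_{s,s'}(G)=1$ is $O(s^2)$-hyperbolic, and $O(s)$-hyperbolic if it is weakly modular. Conversely, on a $\delta$-hyperbolic graph one cop of speed $r+2\delta$ catches a robber of speed $2r$ \cite{CCNV}. For several cops no such statement holds in all graphs, since two cops win on every cycle. However, in median graphs, Helly graphs, and related classes, large hyperbolicity forces a large isometric square grid \cite{CCHO}. The question of how much flatness $k$ cops can overcome thus leads to the cop number of the $n\times n$ grid $\Gamma_n$.

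This number has been studied since the game with speeds was introduced. Two cops suffice when both speeds are $1$ \cite{MM}, and a row of $n$ cops catches a robber of any speed. Nisse and Suchan \cite{NS,FGKNS} proved that $c_{2,1}(\Gamma_n)=\Omega(\sqrt{\log n})$. Balister, Bollob\'as, Narayanan, and Shaw \cite{BBNS} proved that $c_{s,1}(\Gamma_n)\ge \exp(\Omega(\log n/\log\log n))$ for $s=10^{25}$, and improved the upper bound $n$ by a constant factor. They suggested that a polynomial lower bound might be provable for some large speed, and conjectured that $c_{s,1}(\Gamma_n)=n^{1-o(1)}$ for all sufficiently large $s$. A coarse variant of the game on $\Z^2$ is treated in \cite{AK,EGG}.

In this paper, we show that for speed $2$ the cop number is polynomially far from both of the known bounds:
$$\Omega(n^{1/25})\le c_{2,1}(\Gamma_n)\le O(n^{0.94}).$$
In particular, the conjecture of \cite{BBNS} does not extend to speed $2$. We obtain a polynomial saving over $n$ whenever $s<3s'$. For arbitrary speeds, with $\eps=(s-s')/s$, we prove that
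$$\Omega\big(n^{1/(20+5\log_2(1/\eps))}\big)\le c_{s,s'}(\Gamma_n)\le O\big(n^{\min\{1,\ \log 20/\log(1/\eps)\}}\big).$$
So the exponent is positive for all speeds and tends to $0$ as $\eps\to 0$, at the rate $\Theta(1/\log(1/\eps))$. It follows that the largest hyperbolicity of a median graph on which $k$ cops win is $k^{\Theta(\log(2/\eps))}$.

The idea behind the sublinear bound is that a wall becomes cheaper to guard when it is made longer. Erect a barrier of height $H$ perpendicular to the wall. A robber who travels between two points of the wall at distance $w$, on opposite sides of the barrier, needs about $w+2H$ steps, while a cop needs only $w$. At speed $2$, one cop can therefore serve both points if $w\le 2H$. The barrier costs about $H$ cops and saves about $2H$. Repeating this at every scale, on the barriers as well as on the wall, produces a self-similar fence guarded by few cops.

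Guarding by means of a shadow of the robber is due to \cite{AF}. Gillott \cite{Gi} iterated a constant-factor saving, replacing cops by teams, in a different game in which the cops must cover the robber after every move. Our lower bound follows the scheme of \cite{BBNS}, where the tolerated number of cops doubles from one scale to the next. The new point there is that all delays are charged to individual cops, which keeps the ratio of consecutive scales constant. To exploit an arbitrarily small advantage in speed we use a spiral detour, a classical manoeuvre in continuous pursuit games \cite{Ch} (see also \cite{AHRW}).

\section{Preliminaries}

\subsection{Graphs and hyperbolicity}
We denote by $d_G$ the distance in a graph $G$, with value $\infty$ between different components. For a set $F$ of edges, $G-F$ is obtained by deleting them. The grid $\Z^2$ has its usual edges, and $\Gamma_n$ is the subgraph induced by $\{1,\dots,n\}^2$. A graph is \emph{$\delta$-hyperbolic} if, for any vertices $u,v,x,y$, the largest of the sums $d(u,v)+d(x,y)$, $d(u,x)+d(v,y)$, $d(u,y)+d(v,x)$ exceeds the second largest by at most $2\delta$. The least such $\delta$ is its \emph{hyperbolicity}. The four corners show that $\Gamma_n$ has hyperbolicity at least $n-1$.

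We set
$$R:=s/s'>1\qquad\text{and}\qquad \eps:=(s-s')/s=1-1/R.$$
Unless stated otherwise, constants in asymptotic notation may depend on $s$ and $s'$.

\subsection{The $\ell_1$-plane}
The \emph{plane} is $\mathbb R^2$ with the norm $|(x,y)|=|x|+|y|$, and $B(z,L)$ is the closed ball of radius $L$ around $z$. The map $(x,y)\mapsto(x+y,x-y)$ is an isometry onto the $\ell_\infty$-plane. This gives three standard facts.
\begin{itemize}
\item[(P1)] Finitely many pairwise intersecting balls have a common point.
\item[(P2)] A $C$-Lipschitz map from a subset of a metric space to the plane extends to a $C$-Lipschitz map on the whole space (apply McShane's theorem \cite{McS} to each $\ell_\infty$-coordinate).
\item[(P3)] For a positive integer $t$, a ball of radius $tL$ is a union of $t^2$ balls of radius $L$.
\end{itemize}

If $a\in\Z^2$ and $|a-p|>2$, then $a$ and $p$ differ by more than $1$ in some coordinate, so one step on the grid decreases the distance to $p$ by exactly $1$. Consequently, if $t$ is an integer and a point $p$ of the plane moves by at most $t$ in each round, then a token making at most $t$ steps per round on $\Z^2$ can end each round within distance $2$ of $p$. During a round it stays within distance $t+2$ of the new position of $p$. We call such a token a \emph{follower} of $p$.

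\subsection{The game in the plane}
In the \emph{plane game}, the players are points of the plane. In each round every cop moves by at most $s'$, and then the robber moves by at most $s$. The robber is \emph{captured} if, after a move of the cops, he is within distance $3s$ of a cop.

\begin{lemma}\label{lem:squad}
If $g$ cops can capture, in the plane game, any robber who stays in $\Gamma_n$, then $c_{s,s'}(\Gamma_n)=O(g)$.
\end{lemma}

\begin{proof}
Give each cop of the plane game a follower $a$, and put a token on $a+u$ for each $u\in\Z^2$ with $|u|\le 3s+2$. Project the tokens to $\Gamma_n$ by truncating each coordinate to $[1,n]$. This projection is non-expansive and fixes $\Gamma_n$, so the projected tokens move as cops of speed $s'$. When the robber is captured in the plane game, one of them is on his vertex.
\end{proof}

\section{Main result}

\begin{theorem}\label{thm:upper}
\
\begin{itemize}
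\item[(a)] If $s<3s'$, then $c_{s,s'}(\Gamma_n)=O(n^{\alpha})$ for some $\alpha<1$ depending only on $s/s'$. If $s=2s'$, one can take $\alpha=\log_{36}29<0.94$.
\item[(b)] If $\eps\le 1/2$, then $c_{s,s'}(\Gamma_n)=O(n^{\alpha})$ with $\alpha=\log 20/\log(1/\eps)$.
\end{itemize}
\end{theorem}

We first reduce catching the robber to confining him. We then give one method of confinement for each part of the theorem.

\subsection{Pens}
An \emph{$L$-pen} of \emph{cost} $g$ is a family $X$ of $g$ points of the plane with the following property. Suppose that, after a move of the cops in the plane game, $g$ cops occupy the translate $z+X$ and the robber is in $B(z,L)$. Then these cops can play so that the robber stays in $B(z,20L)$ as long as he is not captured.

\begin{lemma}\label{lem:shrink}
Let $b\ge2$ be an integer, let $L_0>0$, and set $L_j=b^jL_0$. Suppose that for every $j\ge 0$ there is an $L_j$-pen of cost at most $CL_j^{\alpha}$, where $\alpha>0$. Then $c_{s,s'}(\Gamma_n)=O(n^\alpha)$, with a constant that also depends on $b,L_0,C$, and $\alpha$.
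\end{lemma}

\begin{proof}
Let $J$ be the least positive integer with $L_J\ge n$, and let $g=\lceil CL_J^\alpha\rceil=O(n^\alpha)$. We use two teams of $(20b)^2g$ cops each.

Suppose that the robber is confined to a ball of radius $20L_{j+1}$ and that one team is free. Initially this holds for $j=J-1$. By (P3), the ball is covered by $(20b)^2$ balls of radius $L_j$. The free team walks to the positions of an $L_j$-pen around each of their centers. When all its members have arrived, the robber is in one of the small balls, and the corresponding pen confines him to a ball of radius $20L_j$. The other team is now free.

After $J$ such stages the robber is confined to a ball of radius $20L_0$. A bounded number of additional cops then walk to positions that cover this ball with balls of radius $3s$. We conclude by Lemma~\ref{lem:squad}.
\end{proof}

\subsection{Fences}
Let $\mathbb H$ be the subgraph of $\Z^2$ induced by $\{(x,y):y\ge1\}$. An \emph{$(L,h)$-fence} consists of a set $F$ of edges with both ends in the box $\{1,\dots,L\}\times\{1,\dots,h\}$ and of a family of nonempty subsets of this box, called \emph{beats}, such that:
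\begin{itemize}
\item[(F1)] every vertex of the \emph{base} $\{1,\dots,L\}\times\{1\}$, and every end of an edge of $F$, belongs to some beat;
\item[(F2)] if $u$ and $v$ belong to a common beat, then $d_{\mathbb H-F}(u,v)\ge R\,|u-v|$.
\end{itemize}
The \emph{cost} of the fence is the number of beats. For example, $F=\emptyset$ with the vertices of the base as singleton beats is an $(L,1)$-fence of cost $L$. A \emph{copy} of a fence is its image under an automorphism of $\Z^2$. A copy satisfies (F2) in the corresponding image of $\mathbb H$, which we call its half-plane.

\begin{lemma}\label{lem:fencepen}
If $R\le3$ and there is an $(L,h)$-fence of cost $g$ with $h\le L$, then there is an $L$-pen of cost $64g$.
\end{lemma}

\begin{proof}
Let $Q$ be the subgraph induced by $\{-8L+1,\dots,8L\}^2$. Line each of its four sides with $16$ copies of the fence facing inwards, so that their bases cover the boundary of $Q$. Let $F^*$ be the union of their edge sets, and let $d^*$ be the distance in $Q-F^*$. Since $Q$ lies in the half-plane of each copy, $d^*(u,v)\ge R|u-v|$ whenever $u$ and $v$ belong to a common beat. Assign one cop to each beat, and place him at one of its vertices. We show that these points form an $L$-pen. The plane game is invariant under translations, so we may take $z=0$.

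Let $a$ be a follower of the robber. After each of his moves, the cop $p$ assigned to a beat $P$ will satisfy
\begin{equation}\label{eq:inv}
|p-u|\le d^*(a,u)/R\qquad\text{for all }u\in P.
\end{equation}
At the start $|a|\le L+2$, while every $u\in P$ has a coordinate of absolute value at least $7L$. Hence $d^*(a,u)\ge 6L-2\ge R(2L-2)\ge R|p-u|$, and \eqref{eq:inv} holds.

Suppose that \eqref{eq:inv} holds after a move of the cops. If $d^*(a,u)\le s$ for some vertex $u$ of some beat, then the cop of this beat is within distance $s'$ of $u$. He is then within distance $s'+s+2\le 3s$ of the robber, who is captured.

Otherwise, by (F1), the next path of the follower neither leaves $Q$ nor uses an edge of $F^*$. Its last vertex $a'$ therefore satisfies $d^*(a,a')\le s$. For a beat $P$ with cop $p$, consider the ball $B(p,s')$ and the balls $B(u,d^*(a',u)/R)$ for $u\in P$, omitting those of infinite radius. They intersect pairwise, because for $u,v\in P$
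$$|p-u|\le s'+\frac{d^*(a',u)}{R}\qquad\text{and}\qquad |u-v|\le \frac{d^*(u,v)}{R}\le\frac{d^*(a',u)+d^*(a',v)}{R}.$$
By (P1) they have a common point. The cop moves there and restores \eqref{eq:inv}.

Thus the follower stays in $Q$ until the robber is captured, and the robber stays in $B(0,16L+2)\subseteq B(0,20L)$.
\end{proof}

The next proposition is the heart of the proof. It multiplies the length of a fence by $2w$, and its cost by a factor that can be smaller.

\begin{proposition}\label{prop:barrier}
Let $1\le t\le H\le w$ be integers, set $\eta=H/(2w)$, and suppose that
\begin{equation}\label{eq:param}
(R-1)(w+1+\eta)\le 2(H-\eta)\qquad\text{and}\qquad (R-1)(1+2\eta)\le 2t.
\end{equation}
If there is an $(\ell,h)$-fence of cost $g$ with $h\le\eta\ell$, then there is a $(2w\ell,H\ell)$-fence of cost at most $(w+H+t)g$.
\end{proposition}

\begin{proof}
The new edge set $F$ is the union of the following parts, which are allowed to overlap.
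\begin{itemize}
\item The \emph{barrier} consists of the edges joining $(w\ell,y)$ to $(w\ell+1,y)$ for $1\le y\le H\ell$.
\item For $1\le i\le 2w$, the $i$th \emph{floor copy} is the translate of the given fence by $((i-1)\ell,0)$.
\item For $1\le i\le H$, the $i$th \emph{left copy} and the $i$th \emph{right copy} are the images of the given fence under
$$(x,y)\mapsto(w\ell+1-y,\ (i-1)\ell+x)\quad\text{and}\quad (x,y)\mapsto(w\ell+y,\ (i-1)\ell+x).$$
\end{itemize}
Since $h\le\ell/2$, all of these lie in the box $\{1,\dots,2w\ell\}\times\{1,\dots,H\ell\}$. Take the beats of all the copies and merge some of them in pairs. For $i\le w$, merge each beat of the $i$th floor copy with the corresponding beat of the $(i+w)$th floor copy. For $i\le H-t$, merge each beat of the $i$th left copy with the corresponding beat of the $i$th right copy. The number of beats is now
$$wg+(H-t)g+2tg=(w+H+t)g.$$
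The bases of the floor copies cover the new base, and the bases of the left and right copies cover the ends of the barrier edges. So (F1) holds. To check (F2), let $u=(u_1,u_2)$ and $v=(v_1,v_2)$ belong to a common beat.

\medskip\noindent\textbf{Case 1.} \emph{$u$ and $v$ come from the same copy.}
\smallskip

For a floor copy, (F2) is inherited, because its half-plane is $\mathbb H$ and its edges belong to $F$. Now consider a left copy, whose half-plane is $\{x\le w\ell\}$; right copies are symmetric. Take a $(u,v)$-path in $\mathbb H-F$. Because of the barrier, each excursion of this path into $\{x>w\ell\}$ starts and ends in the column $x=w\ell$, at heights greater than $H\ell$. Replace each excursion by the vertical segment between its ends. This does not increase the length, and the segment contains no edge of the copy. The resulting walk lies in the half-plane of the copy and avoids its edges, so its length is at least $R|u-v|$.

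\medskip\noindent\textbf{Case 2.} \emph{$u$ and $v$ come from two different copies.}
\smallskip

Then they are on opposite sides of the barrier, and any $(u,v)$-path in $\mathbb H-F$ rises above the height $H\ell$. With $\bar y=\max\{u_2,v_2\}$, its length is at least
$$|u_1-v_1|+(H\ell-u_2)+(H\ell-v_2)=|u-v|+2(H\ell-\bar y).$$
It thus suffices to show that $(R-1)|u-v|\le 2(H\ell-\bar y)$. For two merged floor copies, $|u-v|\le (w+1+\eta)\ell$ and $\bar y\le\eta\ell$, so this follows from the first inequality of \eqref{eq:param}. For a merged left and right copy, $|u-v|\le(1+2\eta)\ell$ and $\bar y\le (H-t)\ell$, so it follows from the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(a)]
Let $t,H,w$ be as in Proposition~\ref{prop:barrier}, and set $L_j=(2w)^{j+1}$. The trivial $(2w,1)$-fence has cost $2w$ and height $1\le\eta L_0$. Each application of the proposition gives a fence whose height is $\eta$ times its length, so it can be applied again. By induction, for every $j$ there is a fence of length $L_j$, height at most $\eta L_j$, and cost at most $2w(w+H+t)^j$. Lemmas~\ref{lem:fencepen} and~\ref{lem:shrink} give
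$$c_{s,s'}(\Gamma_n)=O(n^\alpha)\qquad\text{with}\qquad\alpha=\frac{\log(w+H+t)}{\log(2w)}.$$

For $R=2$, take $w=18$, $H=10$, and $t=1$, so that $\eta=5/18$. The inequalities \eqref{eq:param} read $19+\frac5{18}\le 20-\frac{10}{18}$ and $1+\frac{10}{18}\le2$, and both hold. We get $\alpha=\log 29/\log 36<0.94$.

For any $R<3$, take an integer $w\ge 10/(3-R)$, and set $H=\lceil (R-1)(w+1)/2\rceil+1$ and $t=2$. Then
$$2\le H<w-\frac{(3-R)w}{2}+\frac{R-1}{2}+2<w-2.$$
Hence $\eta<1/2$ and $w+H+t<2w$. The first inequality of \eqref{eq:param} holds because $(R-1)(w+1)\le 2H-2$ and $(R+1)\eta<2$. The second holds because $(R-1)(1+2\eta)<4$. Thus $\alpha<1$.
\end{proof}

\subsection{Moving pens}
When $\eps$ is small, a group of cops can track the robber across a region of size $L$ with an error of only $\eps L$. It can therefore carry a much smaller pen along with him.

\begin{proposition}\label{prop:moving}
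Let $\eps\le1/2$ and $L\ge s$. If there is an $\eps L$-pen of cost $g$, then there is an $L$-pen of cost $20g$.
\end{proposition}

\begin{proof}
Let $X$ be the given pen. The annulus $A=\{x:4L\le|x|\le6L\}$ is a union of $20$ balls $B(z_i,L)$ with $|z_i|=5L$: in $\ell_\infty$-coordinates, these are the border cells of a $6\times6$ array. We show that the sets $z_i+X$ together form an $L$-pen.

Define
$$\varphi_i(x)=z_i+(x-z_i)/R\ \text{ if } |x-z_i|\le L,\qquad \varphi_i(x)=z_i\ \text{ if }|x-z_i|\ge 2L.$$
This map is $(1/R)$-Lipschitz on its domain. By (P2), it extends to a $(1/R)$-Lipschitz map on the plane. When the robber moves to $x$, the $i$th group of cops moves to $\varphi_i(x)+X$. This is a move by at most $s/R=s'$. It also agrees with the initial positions, since the robber starts at distance at least $4L$ from each $z_i$.

Since $s\le L$, the robber cannot leave $B(0,6L)$ without first ending a move at a point $x\in A$, say $x\in B(z_i,L)$. Then $|x-\varphi_i(x)|\le\eps L$. After its next move, the $i$th group forms an $\eps L$-pen around the robber. From then on it keeps him in $B(\varphi_i(x),20\eps L)\subseteq B(0,16L)$.
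\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}(b)]
For $L\le s$, a single cop at the origin is an $L$-pen, because he captures the robber at once. By Proposition~\ref{prop:moving}, for $L\ge s$ there is an $L$-pen of cost $20^{\lceil \log(L/s)/\log(1/\eps)\rceil}\le 20(L/s)^\alpha$. Apply Lemma~\ref{lem:shrink} with $b=2$ and $L_0=s$.
\end{proof}

\section{Evading many cops}

The lower bound applies to every graph that contains a large grid isometrically, whatever the cops can do outside the grid.

\begin{theorem}\label{thm:lower}
Let $\gamma=20+5\log_2(1/\eps)$. If a graph $G$ contains $\Gamma_n$ as an isometric subgraph, then $c_{s,s'}(G)\ge\frac12\,(n/5s)^{1/\gamma}$.
\end{theorem}

We first work in the plane and in continuous time. The robber has speed at most $1$ and the cops have speed at most $v=1-\eps$. Set
$$M=\frac{17}{\eps},\qquad \kappa=\frac{600}{\eps^4},\qquad \lambda=\frac{2^{20}}{\eps^5}=2^\gamma,\qquad r_j=5s\lambda^j,\qquad e_j=\frac{\kappa r_j}{2^{j}\lambda}.$$
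Let $N(x,\rho)$ be the current number of cops in $B(x,\rho)$. A point $x$ is \emph{$j$-clear} at a given time if $N(x,Mr_i)<2^i$ for all $0\le i<j$. In the next proposition, $e_j$ is the delay that one cop can cause at scale $r_j$.

\begin{proposition}\label{prop:run}
Let $j\ge0$. Suppose that the robber is at a $j$-clear point $x$, that $m:=N(x,r_j)<2^j$, and that $|y-x|\le r_j/10$. Then, within time $|y-x|+me_j$, he can reach a point of $B(y,me_j)$ that is $j$-clear when he arrives. On the way he stays at distance greater than $4s$ from all the cops.
\end{proposition}

\begin{proof}
If $j=0$, there is no cop within distance $5s$, and the robber runs straight to $y$ in time at most $s/2$.

Assume the statement for $j$, and let $x,y,m$ satisfy its hypotheses for $j+1$. Write $r=r_j$ and $D=|y-x|\le\lambda r/10$. The $m<2^{j+1}$ cops that are initially in $B(x,\lambda r)$ are called \emph{local}. A \emph{crowd} is a set of at least $2^j$ local cops. Any two crowds have a cop in common.

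\medskip\noindent\emph{Following a route.}
A \emph{route} is a polygonal path $\pi$ from $x$, parametrized by arc length, with at most five segments and of length at most $\lambda r/5$. It may be chosen as the robber goes along. The \emph{checkpoints} on a segment are its two ends and its points whose distance from its beginning is a multiple of $r/20$. The robber proceeds in steps. In each step he applies the induction hypothesis with the next checkpoint as the target. We say that he is \emph{at the checkpoint $\sigma$} when the step aimed at $\pi(\sigma)$ ends.

Let $m_i$ be the number of cops within distance $r$ of him at the beginning of the $i$th step. Let $\Delta=2e_j\sum_i m_i$, where the sum is over the steps made so far. We claim that he can follow the route as long as
\begin{equation}\label{eq:nocrowd}
\text{at each checkpoint there is no crowd within distance $r$ of the robber,}
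\end{equation}
and that the following then hold:
\begin{itemize}
\item[(R1)] at the checkpoint $\sigma$ he is at a $j$-clear point within distance $r/20$ of $\pi(\sigma)$;
\item[(R2)] the time between two checkpoints $\sigma<\sigma'$ is at most $\sigma'-\sigma+\Delta$;
\item[(R3)] $\Delta\le 820\,me_j/\eps\le r$.
\end{itemize}
Suppose that (R1)--(R3) hold up to the current checkpoint. They have two consequences. First, the elapsed time is at most $\lambda r/5+r$, so every non-local cop is still at distance greater than $Mr$ from the robber. Second, let $\sigma<\sigma'$ be checkpoints on the same segment, and suppose that one cop is within distance $\rho$ of the robber at both. Then $\sigma'-\sigma\le 2\rho+r/10+v(\sigma'-\sigma+r)$, and therefore
\begin{equation}\label{eq:once}
\sigma'-\sigma\le(2\rho+2r)/\eps.
\end{equation}

Let the next step be the $i$th. By \eqref{eq:nocrowd} we have $m_i<2^j$, and by (R1) the next checkpoint is within distance $r/10$. So the induction hypothesis applies. The step ends within distance $m_ie_j\le\kappa r/\lambda\le r/20$ of its target, which gives (R1). Its duration exceeds the distance between the two checkpoints by at most $(m_{i-1}+m_i)e_j$, where $m_0=0$. This gives (R2). By \eqref{eq:once} with $\rho=r$, a given cop is counted at no more than $80/\eps+2\le82/\eps$ checkpoints of each segment. Hence $\sum_i m_i\le 410m/\eps$. Finally, $me_j\le2\kappa r/\lambda$ and $\lambda\ge1640\kappa/\eps$, which gives (R3). This proves the claim.

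It remains to choose a route that satisfies \eqref{eq:nocrowd} and ends at a checkpoint where no crowd is within distance $Mr$ of the robber. By (R1), his final position is then $(j+1)$-clear.

\medskip\noindent\textbf{Case 1.} $m<2^j$.
\smallskip

There are no crowds, and the route is the segment from $x$ to $y$. The final error and the excess of the time over $D$ are both at most $\Delta\le 820\,me_j/\eps$. This is at most $m\lambda e_j/2=me_{j+1}$.

\medskip\noindent\textbf{Case 2.} $m\ge 2^j$.
\smallskip

Now the allowed error and delay is $me_{j+1}\ge\kappa r/2=300r/\eps^4$. Let $u$ be a unit vector with $y=x+Du$, and let $\tau=\lceil6/\eps\rceil r\le 7r/\eps$. The route starts along the ray $\{x+\sigma u:\sigma\ge0\}$. We say that there is a \emph{threat} at a checkpoint $\sigma$ of this first segment if the ball
$$B\big(x+(\sigma+\tau)u,\ v\tau+3r\big)$$
contains a crowd at that moment.

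Condition \eqref{eq:nocrowd} holds up to and including the first threat. Indeed, consider a cop within distance $r$ of the robber at the checkpoint $\sigma$. If $\sigma<\tau$, then by (R1)--(R3) this cop was initially within distance $2\tau+3r\le Mr$ of $x$. Such cops do not form a crowd, since $x$ was $(j+1)$-clear. If $\sigma\ge\tau$, then at the checkpoint $\sigma-\tau$ this cop was in $B(x+\sigma u,v\tau+3r)$. Such cops do not form a crowd, since there was no threat then.

Suppose that the first threat occurs at $\sigma_0$. Let $c$ be the center of the ball, and let $S$ be a crowd in it. The route now makes a half-turn around $c$, counterclockwise. Take coordinates with origin $c$. In each quadrant, the absolute value of one coordinate decreases at rate $\eps/2$ and that of the other increases at rate $1-\eps/2$. This is a motion of unit speed along which the distance to $c$ grows at rate $v$. Starting at distance $\rho$ from $c$, it reaches the next axis after a length at most $2\rho/\eps$, at distance at most $2\rho/\eps$ from $c$. So the half-turn has at most three segments, and its length is at most
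$$\Big(\frac2\eps+\frac4{\eps^2}+\frac8{\eps^3}\Big)\tau\le \frac{98r}{\eps^4}=:\ell_1.$$
It ends on the original ray, beyond $c$. The last segment of the route continues along this ray.

By construction, $|\pi(\sigma_0+a)-c|\ge\tau+va$ for all $a\ge0$. At the checkpoint $\sigma_0+a$, the cops of $S$ are within distance $v\tau+3r+v(a+r)$ of $c$. Their distance from the robber is therefore at least $\eps\tau-4r-r/20>r$. Every crowd contains a cop of $S$, so \eqref{eq:nocrowd} holds along the rest of the route.

The robber stops at the first checkpoint that lies on the first or last segment, is at distance at least $D$ from $x$, and has no crowd within distance $Mr$ of him. Suppose that there is such a crowd at each of two checkpoints of one segment. The two crowds share a cop, so by \eqref{eq:once} these checkpoints are at distance at most $(2M+2)r/\eps\le36r/\eps^2$. Hence, on each of the two segments, he advances by at most $\ell_2:=37r/\eps^2$ while at distance at least $D$ from $x$.

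It follows that the route ends on the ray at a distance between $D$ and $D+\ell_1+2\ell_2$ from $x$. Its length is at most
$$D+2\ell_1+2\ell_2\le D+270r/\eps^4.$$
This is less than $\lambda r/5$, so he stops before the permitted length is used up. By (R1)--(R3), the final error and the excess of the time over $D$ are at most $271r/\eps^4\le me_{j+1}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $J=\lfloor\log_\lambda(n/5s)\rfloor$, so that $r_J\le n$ and $2^J\ge\frac12(n/5s)^{1/\gamma}$. We may assume that $J\ge1$. We show that the robber evades any $k<2^J$ cops.

First consider the continuous game. Let $x_J$ be the center of the square $[1,n]^2$. We choose points $x_{J-1},\dots,x_0$ with $N(x_i,2Mr_i)<2^i$ at the initial time. The two balls of radius $2Mr_i$ centered at $x_{i+1}\pm(3Mr_i,0)$ are disjoint and lie in $B(x_{i+1},2Mr_{i+1})$. So one of their centers can serve as $x_i$. For $i\ge1$ we have $|x_0-x_i|\le 4Mr_{i-1}\le r_i/100$. Hence $x_0$ is $J$-clear and is within distance $r_J/100$ of $x_J$.

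The robber starts at $x_0$ and applies Proposition~\ref{prop:run} with $j=J$ again and again. His targets are alternately $x_J+(r_J/25,0)$ and $x_J-(r_J/25,0)$. Each run ends within distance $\kappa r_J/\lambda\le r_J/100$ of its target, so the next target is within distance $r_J/10$. The durations of the runs are bounded away from zero. Thus he stays forever in $B(x_J,r_J/5)$, at distance greater than $4s$ from all the cops.

Now consider the game on $G$. By (P2), the inclusion of $\Gamma_n$ in the plane extends to a $1$-Lipschitz map $\varphi$ from the vertex set of $G$ to the plane. Let one round last $s$ units of time, and interpolate linearly between the successive images of the cops under $\varphi$. These images then have speed at most $s'/s=v$. After each move of the cops, the robber simulates the continuous strategy for the corresponding interval of time, and moves as a follower of the simulated robber.

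His path stays within distance $s+2$ of the new simulated position, and in particular inside $\Gamma_n$. The images of the cops are at distance greater than $4s$ from that position now, and greater than $4s-s'\ge s+2$ after their next move. So no cop blocks his path or catches him.
\end{proof}

For $s=2$ and $s'=1$ we have $\gamma=25$. Combining Theorems~\ref{thm:upper} and~\ref{thm:lower} with the trivial bound $c_{s,s'}(\Gamma_n)\le n$, we obtain the following.

\begin{corollary}\label{cor:grid}
We have $\Omega(n^{1/25})\le c_{2,1}(\Gamma_n)\le O(n^{0.94})$. Moreover, there are absolute constants $a,b>0$ such that, for all $s>s'$ and all $n$ sufficiently large in terms of $s$ and $s'$,
$$n^{a/\log(2/\eps)}\le c_{s,s'}(\Gamma_n)\le n^{b/\log(2/\eps)}.$$
\end{corollary}

\begin{remark}
We have not optimized the exponents for speed $2$. The bound $s<3s'$ is the limit of Proposition~\ref{prop:barrier}: a barrier of height $H$ saves about $2H/(R-1)$ cops and costs about $H$. We leave open whether $3$ is the true threshold, and in particular whether $c_{3,1}(\Gamma_n)=n^{1-o(1)}$.
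\end{remark}

\section{Weakly modular graphs}

We now return to hyperbolicity. The \emph{interval} $I(u,v)$ is the set of vertices on shortest $(u,v)$-paths. Three vertices form a \emph{metric triangle} if any two of the three intervals between them share only their common end. The \emph{sides} of the triangle are the three distances. A graph is \emph{weakly modular} if, in each metric triangle $uvw$, all vertices of $I(v,w)$ are at the same distance from $u$ (see \cite{CCPP,CCHO} for equivalent definitions). Modular graphs are weakly modular, with metric triangles of side $0$. They include the median graphs, and hence the grids. Helly graphs are weakly modular, with metric triangles of side at most $1$.

\begin{proposition}[\cite{CCHO}; see also \cite{DG}]\label{prop:ccho}
There is an absolute constant $C$ with the following property. If a weakly modular graph has metric triangles of side at most $\mu$ and has no isometric $\Gamma_n$ with $n>\nu$, where $\nu\ge1$, then it is $C(\mu+\nu)$-hyperbolic.
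\end{proposition}

\begin{theorem}\label{thm:wm}
Let $G$ be a weakly modular graph whose metric triangles have sides at most $\mu$. If $k$ cops of speed $s'$ catch a robber of speed $s>s'$ on $G$, then $G$ is $\delta$-hyperbolic with
$$\delta\le C\Big(\mu+5s\,(2k)^{20+5\log_2\frac{s}{s-s'}}\Big).$$
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:lower}, every isometric $\Gamma_n$ in $G$ has $n\le 5s(2k)^\gamma$. Apply Proposition~\ref{prop:ccho}.
\end{proof}

Thus the hyperbolicity of a median, modular, or Helly graph is polynomially bounded in the number of slower cops that win on it. The grids show that the degree has the right order of magnitude.

\begin{corollary}
Let $\delta_{s,s'}(k)$ be the largest hyperbolicity of a finite median graph $G$ with $c_{s,s'}(G)\le k$. For fixed speeds $s>s'$ and $k\to\infty$,
$$\Omega\big(k^{\max\{1,\ \log_{20}(1/\eps)\}}\big)\le\delta_{s,s'}(k)\le O\big(k^{20+5\log_2(1/\eps)}\big).$$
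If $s<3s'$, then $\delta_{s,s'}(k)=\Omega(k^{1+\beta})$ for some $\beta>0$. In particular, $\delta_{2,1}(k)=\Omega(k^{1.06})$.
\end{corollary}

\begin{proof}
The upper bound is Theorem~\ref{thm:wm} with $\mu=0$. If $c_{s,s'}(\Gamma_n)=O(n^\alpha)$, then $k$ cops win on a grid of side $\Omega(k^{1/\alpha})$. This grid is a median graph of hyperbolicity $\Omega(k^{1/\alpha})$. The lower bounds follow by taking $\alpha=1$ or the values given by Theorem~\ref{thm:upper}.
\end{proof}

For $k=1$, the bound of \cite{CCPP} for weakly modular graphs does not involve $\mu$. We do not know whether $\mu$ can be removed from Theorem~\ref{thm:wm} when $k\ge2$.

\end{document}
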